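\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Ring isomorphisms of rank completions of measured
equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an ergodic countable measured equivalence relation $\cR$ we
consider the completion $Q(\cR)$ of its convolution algebra in the
rank metric. We prove that the abstract ring $Q(\cR)$ determines
$\cR$ up to orbit equivalence, and that every ring isomorphism
between two such rings preserves the diagonal up to an inner
automorphism. Neither linearity nor continuity is assumed, and there
is no restriction on the acting groups. The relation is also
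determined by its convolution algebra and by algebraic crossed
products. For probability measure preserving relations we show that
Morita equivalence of the completions is the same as stable orbit
equivalence, and we describe all ring isomorphisms and all additive
derivations of $Q(\cR)$.
\end{abstract}

\newpage

\begin{center}
{\bf Introduction}
\end{center}

This paper deals with ring isomorphisms and additive derivations of
convolution algebras of measured equivalence relations and of their
rank completions.

Let $\cR$ be a countable non-singular equivalence relation on a
standard probability space $(X,\mu)$. Measurable functions on $\cR$
can be regarded as matrices. Those with finitely many non-zero
entries in almost every row form a ring $Q(\cR)$, whose
\emph{diagonal} is the algebra $L^0(X)$ of measurable functions on
$X$. This ring is the completion of the convolution algebra $\C\cR$
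in the \emph{rank metric}, where the distance between two matrices is
the measure of the set of rows in which they differ. The algebra
$\C\cR$ and its completion underlie the homological approach to
$L^2$-Betti numbers of R.~Sauer and A.~Thom \cite{Sau,Th,ST}. If
$\cR$ preserves $\mu$, then $Q(\cR)$ is a subalgebra of the algebra
$S(M)$ of measurable operators affiliated with the von Neumann
algebra $M$ of $\cR$.

A basic question about any algebra attached to $\cR$ is whether it
determines $\cR$ up to orbit equivalence. The answer is usually
positive when the diagonal is given as part of the data. For von
Neumann algebras this is due to I.~M.~Singer \cite{Sin} and to
J.~Feldman and C.~C.~Moore \cite{FM}. For rings of \'etale groupoids
see \cite{ABHS,St}. The difficulty is to recover the diagonal from
the algebra.

In general this cannot be done. A.~Connes and V.~Jones \cite{CJ}
found two non-isomorphic relations with the same II$_1$ factor $M$,
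and hence with the same ring $S(M)$. The diagonal of $M$ can be
recovered for special classes of groups, such as the free groups
treated by S.~Popa and S.~Vaes \cite{PV}. Such results pass to the
rings $S(M)$ through the description of their isomorphisms by
Sh.~A.~Ayupov and K.~K.~Kudaybergenov \cite{AK2}. Other positive
results use either minimal idempotents, as for Roe algebras
\cite{SW}, or isometries, as for $L^p$-operator algebras \cite{CGT}.
Neither tool is available for abstract isomorphisms of $Q(\cR)$ or
$\C\cR$. To our knowledge it has been unknown whether these rings
determine $\cR$, although we have not seen the question posed in
print for them.

Here we answer this question affirmatively for all ergodic relations.
Thus the phenomenon of Connes and Jones does not occur for the rank
completion. In particular, the cost and the $L^2$-Betti numbers of a
probability measure preserving relation are invariants of the
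abstract ring.

In section 1 we define the rings $Q(\cR)$ and a class of subrings,
called ample, which includes $\C\cR$ and the algebraic crossed
products.

In section 2 we show that any finitely additive family of commuting
idempotents in $Q(\cR)$, indexed by the Borel sets of a standard
space, has pure point spectrum on almost every orbit when restricted
to a countable generating algebra. This is a relative of
S.~Kwapie\'n's description of continuous operators on $L^0$
\cite{Kw}, but no continuity is assumed.

In section 3 we prove the main theorem: every ring isomorphism
between ample subrings induces an orbit equivalence and preserves the
diagonal idempotents up to conjugation.

In section 4 we turn to probability measure preserving relations. The
algebra $L^0(X)$ has many discontinuous derivations and automorphisms
\cite{BCS,Kus}. We show that none of them extends to $Q(\cR)$, and we
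obtain the general form of ring isomorphisms and additive derivations
of $Q(\cR)$.

\begin{center}
\textbf{1. Rings of measurable matrices associated with equivalence
relations}
\end{center}

All probability spaces are standard and non-atomic. We identify them
with the Cantor set $\{0,1\}^{\N}$ carrying some Borel measure, so
that cylinders and clopen sets make sense. A \emph{relation} on
$(X,\mu)$ means an ergodic Borel equivalence relation $\cR$ with
countable classes such that the saturation of every null set is null.
By \cite{FM} its classes are the orbits of a countable group of Borel
automorphisms. The \emph{full group} $[\cR]$ consists of the Borel
automorphisms of $X$ with graph in $\cR$.

An \emph{orbit equivalence} is an isomorphism of measure spaces which
preserves null sets and maps classes onto classes. Two relations are
\emph{stably orbit equivalent} if their restrictions to some non-null
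sets are orbit equivalent.

Two Borel sets are \emph{equidecomposable} if, up to null sets, there
is a Borel bijection between them with graph in $\cR$. We shall use
the classical comparison theorem (see \cite{HO}). If $\cR$ has an
invariant $\sigma$-finite measure $m$ equivalent to $\mu$, then sets
of equal $m$-measure are equidecomposable. If there is no such
measure, then any two non-null sets are equidecomposable.

Denote by $Q(\cR)$ the set of Borel functions $a:\cR\to\C$ such that
every row $a(x,\cdot)$ is finitely supported. Two functions are
identified if almost all their rows agree. The product
$$(ab)(x,x'')=\sum_{x'}a(x,x')\,b(x',x'')$$
makes $Q(\cR)$ a ring. We always work with fixed Borel
representatives.

For a class $O$ let $E_O$ be the vector space with basis
$\{\eps_x\}_{x\in O}$. An element $a\in Q(\cR)$ acts on $E_O$ from
the right by
$$\eps_xa=\sum_{x'}a(x,x')\eps_{x'}.$$
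Any countable set of identities in $Q(\cR)$ holds on $E_O$ for almost
every $O$, that is, for all classes in an invariant conull Borel set.

A function $f\in L^0(X)$ is identified with the diagonal matrix given
by $\eps_xf=f(x)\eps_x$. For $g\in[\cR]$ define $u_g$ by
$\eps_xu_g=\eps_{gx}$. Then
$$u_gf=(f\circ g)u_g,\qquad u_gu_h=u_{hg}.$$

The \emph{convolution algebra} $\C\cR$ consists of the bounded
matrices with a bounded number of non-zero entries in each row and
column. The ring $Q(\cR)$ is complete in the metric
$\mu\{x:\eps_xa\neq\eps_xb\}$, and $\C\cR$ is dense in it.

A subring $D\subseteq Q(\cR)$ is called \emph{ample} if it contains
the characteristic function $\chi_A$ of every Borel set $A$ and the
elements $u_g$, $g\in\Gamma$, for some countable group $\Gamma$
generating $\cR$. The rings $Q(\cR)$, $\C\cR$ and the integer valued
part of $\C\cR$ are ample. So is the algebraic crossed product
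$L^\infty(X)\rtimes\Gamma$ of an essentially free action. For an
ample ring $D$ we fix such a group $\Gamma$ and put
$$D_0=\{\chi_Cu_g:\ C\mbox{ is a cylinder},\ g\in\Gamma\}.$$
This is a countable subset of $D$.

\textbf{Lemma 1.1.} \emph{Let $O$ be a class and let $V\subset E_O$
be a finite dimensional subspace. Every linear map $V\to E_O$ is the
restriction of a complex linear combination of elements of $D_0$.}

Proof. We may assume that $V$ is spanned by $\{\eps_x\}_{x\in F}$ for
a finite set $F$. Given $x\in F$ and $x'\in O$, take a cylinder $C$
with $C\cap F=\{x\}$ and $g\in\Gamma$ with $gx=x'$. Then $\chi_Cu_g$
sends $\eps_x$ to $\eps_{x'}$ and annihilates the other basis vectors
of $V$. Such maps span all linear maps $V\to E_O$. $\blacksquare$

\textbf{Lemma 1.2.} \emph{For every $a\in Q(\cR)$ there is a
countable Borel partition $\{A_n\}$ of $X$ such that
$\chi_{A_n}a\chi_{A_n}\in L^\infty(X)$ for all $n$.}

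Proof. Let $k(x)$ be the least $k$ such that $|a(x,x)|\leq k$ and the
cylinder of length $k$ containing $x$ contains no $x'\neq x$ with
$a(x,x')\neq0$. Partition $X$ according to the value of $k(x)$ and
the first $k(x)$ coordinates of $x$. If $x\neq x'$ lie in the same
piece, then $a(x,x')=0$. Moreover $a(x,x)$ is bounded on each piece.
$\blacksquare$

\textbf{Lemma 1.3.} \emph{Let $g\in[\cR]$ and $a\in Q(\cR)$. If
$a\chi_C=\chi_{g^{-1}C}\,a$ for all cylinders $C$, then $a=fu_g$ for
some $f\in L^0(X)$.}

Proof. For almost every $x$ we have
$a(x,x')(\chi_C(x')-\chi_C(gx))=0$ for all $x'$ and all $C$. Since
cylinders separate points, $a(x,x')=0$ unless $x'=gx$.
$\blacksquare$

\begin{center}
\textbf{2. Boolean algebras of idempotents}
\end{center}

In this section $Y=\{0,1\}^{\N}$, and $\pi$ is a map from the Borel
subsets of $Y$ to $Q(\cR)$ such that
$$\pi(B\cap B')=\pi(B)\pi(B'),\qquad
\pi(B\cup B')=\pi(B)+\pi(B')-\pi(B\cap B'),\qquad \pi(\emptyset)=0.$$
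Countable additivity is not assumed. Put $e=\pi(Y)$.

\textbf{Lemma 2.1.} \emph{Let $\{F_x\}_{x\in X}$ be subsets of $Y$
such that $\{x:F_x\cap C\neq\emptyset\}$ is Borel for every clopen
set $C$. Suppose that $F_x$ is infinite for all $x$ in a non-null
set. Then there are pairwise disjoint clopen sets $C_1,C_2,\ldots$
and a non-null set of points $x$ for which $F_x$ meets every $C_j$.}

Proof. For a clopen set $R$ let $N_k(x,R)$ be the number of cylinders
of length $k$ which meet $F_x\cap R$. The set $F_x\cap R$ is infinite
if and only if $N_k(x,R)\to\infty$, so this is a Borel condition on
$x$. Put
$$R_0=Y,\qquad X_0=\{x:F_x\mbox{ is infinite}\},\qquad
\alpha=\mu(X_0).$$

Suppose that a clopen set $R_{j-1}$ and a Borel set $X_{j-1}$ have
been chosen so that $F_x\cap R_{j-1}$ is infinite for $x\in X_{j-1}$.
Put $t_j=\alpha2^{-j-2}$. For large $k$ the set $R_{j-1}$ is a union
of cylinders of length $k$. Form a random set $C$ by taking each of
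these cylinders independently with probability $t_j$.

Fix $x\in X_{j-1}$. The probability that $C$ misses $F_x$ equals
$(1-t_j)^{N_k(x,R_{j-1})}$, which tends to zero as $k\to\infty$. At
least one of the cylinders contains infinitely many points of $F_x$.
Hence $F_x\cap(R_{j-1}\setminus C)$ is finite with probability at
most $t_j$.

By dominated convergence and Fubini's theorem, for large $k$ there is
a value $C_j$ of $C$ for which the set
$$X_j=\{x\in X_{j-1}:\ F_x\cap C_j\neq\emptyset,\ \
F_x\cap(R_{j-1}\setminus C_j)\mbox{ is infinite}\}$$
satisfies $\mu(X_{j-1}\setminus X_j)\leq2t_j$. Put
$R_j=R_{j-1}\setminus C_j$ and continue. The sets $C_j$ are disjoint,
and $\mu(\bigcap_jX_j)\geq\alpha/2$. $\blacksquare$

\textbf{Lemma 2.2.} \emph{Let $B_1,B_2,\ldots$ be pairwise disjoint
Borel subsets of $Y$. Then for almost every $x$ the set
$I_x=\{n:\eps_x\pi(B_n)\neq0\}$ is finite.}

Proof. Write $e_n=\pi(B_n)$ and let $[x]$ be the class of $x$. Call a
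pair $(x,S)$, where $x\in X$ and $S\subseteq\N$, \emph{solvable} if
there is $\xi\in E_{[x]}$ with
\begin{equation}
\xi e_n=\chi_S(n)\,\eps_xe_n\quad\mbox{for all }n.
\end{equation}
Every $\xi\in E_{[x]}$ has the form
$\sum_{i\leq r}\lambda_i\eps_{g_ix}$, where the $g_i$ belong to a
countable group generating $\cR$. For fixed $g_1,\ldots,g_r$,
condition (1) is Borel in $(x,S,\lambda)$. Therefore the set of
solvable pairs is analytic. In particular it is measurable for the
product of $\mu$ and the coin-tossing measure on subsets of $\N$.

For each $S$ the vector $\xi=\eps_x\pi(\bigcup_{n\in S}B_n)$
satisfies (1) for almost every $x$. By Fubini's theorem, for almost
every $x$ the pair $(x,S)$ is solvable for almost every $S$. Fix such
an $x$.

The vectors $\xi\in E_{[x]}$ with $\xi e_n\in\C\,\eps_xe_n$ for all
$n$ form a space of countable dimension. The coefficients of
proportionality define a linear map from this space to $\C^{I_x}$,
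and its range contains $\chi_{S\cap I_x}$ whenever $(x,S)$ is
solvable.

A subspace of $\C^{I_x}$ of finite dimension $r$ projects injectively
to some $r$ coordinates, so it contains at most $2^r$ vectors with
entries $0$ and $1$. Hence $S\cap I_x$ takes only countably many
values as $(x,S)$ runs over the solvable pairs. If $I_x$ were
infinite, these sets $S$ would form a null set. Thus $I_x$ is finite.
$\blacksquare$

For a class $O$ and a point $y\in Y$ put
$$V_{O,y}=\{\xi\in E_O:\ \xi\pi(C)=\chi_C(y)\xi
\mbox{ for all clopen }C\subseteq Y\}.$$

\textbf{Proposition 2.3.} \emph{For almost every class $O$ we have
the algebraic direct sum decomposition
$$E_Oe=\bigoplus_{y\in Y}V_{O,y}.$$}

Proof. After removing an invariant null set we may assume that the
identities for $\pi$ hold on every $E_O$ for all clopen sets. Put
$$F_x=\{y\in Y:\ \eps_x\pi(C)\neq0\mbox{ for every clopen }C\ni y\}.$$
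The clopen sets $C$ with $\eps_x\pi(C)=0$ form an ideal of the
Boolean algebra of clopen sets. By compactness,
\begin{equation}
F_x\cap C\neq\emptyset\ \Longleftrightarrow\ \eps_x\pi(C)\neq0
\end{equation}
for every clopen $C$. Lemmas 2.1 and 2.2 now show that $F_x$ is
finite for almost every $x$.

If $F_x=\emptyset$, then $\eps_xe=0$. If $F_x=\{y_1,\ldots,y_r\}$,
take a clopen partition $C_1,\ldots,C_r$ of $Y$ with $y_i\in C_i$.
Then $\eps_xe=\sum_i\eps_x\pi(C_i)$. For a clopen set $C$, the set
$C_i\cap C$ misses $F_x$ if $y_i\notin C$, and the set
$C_i\setminus C$ misses $F_x$ if $y_i\in C$. By (2) we get
$\eps_x\pi(C_i)\in V_{O,y_i}$.

Thus the spaces $V_{O,y}$ span $E_Oe$. Their sum is direct because
clopen sets separate points. $\blacksquare$

Denote by $P_y=P_{O,y}$ the projection of $E_O$ onto $V_{O,y}$ which
annihilates $E_O(1-e)$ and the other summands. The proof above shows
that $\eps_xP_y\neq0$ exactly when $y\in F_x$. It also shows that
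\begin{equation}
\eps_xP_y=\eps_x\pi(C)\quad\mbox{for all sufficiently small cylinders }
C\ni y.
\end{equation}
So the entries of $\eps_xP_y$ are Borel functions of $(x,y)$, and
$\{(x,y):y\in F_x\}$ is a Borel set with finite sections. By the
Lusin--Novikov theorem \cite[18.10]{Ke}, for each Borel set
$B\subseteq Y$ the formula
$$\eps_x\widehat\pi(B)=\sum_{y\in F_x\cap B}\eps_xP_y$$
defines an element $\widehat\pi(B)\in Q(\cR)$. It coincides with
$\pi(B)$ when $B$ is clopen. Finally put
$$\Sigma_O=\{y:V_{O,y}\neq0\}=\bigcup_{x\in O}F_x.$$

\begin{center}
\textbf{3. Ring isomorphisms and orbit equivalence}
\end{center}

We can now state our main result.

\textbf{Theorem 3.1.} \emph{Let $\cR$ and $\cS$ be relations on
$(X,\mu)$ and $(Y,\nu)$, and let $D\subseteq Q(\cR)$ and
$D'\subseteq Q(\cS)$ be ample subrings.}

i) \emph{If $D'$ is isomorphic as a ring to $eDe$ for a non-zero
idempotent $e\in D$, then $\cR$ and $\cS$ are stably orbit
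equivalent.}

ii) \emph{For every ring isomorphism $\Phi:D'\to D$ there exist an
orbit equivalence $\theta:X\to Y$ between $\cR$ and $\cS$ and an
invertible element $W\in Q(\cR)$ such that
$$W\Phi(\chi_B)W^{-1}=\chi_{\theta^{-1}B}$$
for all Borel sets $B\subseteq Y$.}

The proof rests on four lemmas. In them $\Phi:D'\to eDe$ is a ring
isomorphism, and section 2 is applied to $\pi(B)=\Phi(\chi_B)$. Since
$e\neq0$ and $\cR$ is ergodic, $E_Oe\neq0$ for almost every $O$.

\textbf{Lemma 3.2.} \emph{Let $a_1,a_2,\ldots\in D'$ have no non-zero
common left annihilator in $D'$, and let $d\in De$. Then the set
$$A=\{x:\ \eps_xd\neq0,\ \ \eps_xd\,\Phi(a_n)=0\mbox{ for all }n\}$$
is null.}

Proof. For $d_0\in D_0$ the element $z=ed_0\chi_Ad$ belongs to $eDe$
and satisfies $z\Phi(a_n)=0$ for all $n$. Hence $z=0$. By Lemma 1.1
the set $E_OeD_0$ spans $E_O$ for almost every $O$. Therefore
$\chi_Ad=0$, which means that $A$ is null. $\blacksquare$

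\textbf{Lemma 3.3.} \emph{We have $\pi(B)=\widehat\pi(B)$ for every
Borel set $B\subseteq Y$. Consequently}
\begin{equation}
\nu(B)=0\ \Longleftrightarrow\ \Sigma_O\cap B=\emptyset
\mbox{ for almost every }O.
\end{equation}

Proof. Let $Y=B_0\supseteq B_1\supseteq\ldots$ be Borel sets with
empty intersection, and put $B_n'=B_{n-1}\setminus B_n$. By Lemma
2.2, for almost every $x$ there is $N$ such that $\eps_x\pi(B'_n)=0$
for $n>N$. Then $\eps_x\pi(B_N)\pi(B'_n)=0$ for all $n$.

The sets $B'_n$ form a partition of $Y$, so their characteristic
functions have no non-zero common left annihilator. Apply Lemma 3.2
to each of the countably many elements $d=\pi(B_N)$. We obtain that,
for almost every $x$, the vector $\eps_x\pi(B_n)$ is zero for all
large $n$.

It follows that if $B_n$ is a monotone sequence with limit $B$, then
almost every row of $\pi(B_n)$ is eventually equal to the
corresponding row of $\pi(B)$. The same is true for $\widehat\pi$,
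since the sets $F_x$ are finite. As $\pi$ and $\widehat\pi$ agree on
clopen sets, the monotone class theorem gives $\pi=\widehat\pi$.

Finally, $\nu(B)=0$ if and only if $\Phi(\chi_B)=0$. This gives (4).
$\blacksquare$

\textbf{Lemma 3.4.} \emph{For almost every class $O$ the set
$\Sigma_O$ is a single $\cS$-class, and $\dim V_{O,y}=1$ for all
$y\in\Sigma_O$.}

Proof. Let $h$ belong to the countable group generating $\cS$ which
is associated with $D'$. We have $u_h\chi_C=\chi_{h^{-1}C}u_h$. By
Lemma 3.3, for almost every $O$, all $\xi\in V_{O,y}$ and all clopen
$C$,
$$\xi\Phi(u_h)\pi(C)=\xi\pi(h^{-1}C)\Phi(u_h)
=\chi_C(hy)\,\xi\Phi(u_h).$$
Since $\Phi(u_h)$ is invertible in $eDe$, it maps $V_{O,y}$
injectively into $V_{O,hy}$. Thus $\Sigma_O$ is a non-empty union of
$\cS$-classes.

Next fix $a\in D'$ and extend it by zero to $Y\times Y$. For a clopen
set $C$ let $B_C$ be the set of those $y$ for which $a(y,\cdot)$
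vanishes on $C$. Then $\chi_{B_C}a\chi_C=0$. Hence, for almost every
$O$, we have $P_y\Phi(a)\pi(C)=0$ for all clopen $C$ and all
$y\in B_C$. The rows of $a$ are finite, so $a(y,y')=0$ implies
$y\in B_C$ for some clopen $C\ni y'$. Therefore, for almost every
$O$,
\begin{equation}
a(y,y')=0\ \Longrightarrow\ P_y\Phi(a)P_{y'}=0.
\end{equation}

Apply (5) to the countably many elements $a=\Phi^{-1}(ed_0e)$,
$d_0\in D_0$. If $y,y'\in\Sigma_O$, then by Lemma 1.1 we have
$P_yd_0P_{y'}\neq0$ for some $d_0\in D_0$. So $a(y,y')\neq0$ for the
corresponding $a$, and $(y,y')\in\cS$. This proves the first
assertion.

Now take $a,a'\in D'$. By Lemma 1.2 there is a Borel partition
$\{B_n\}$ of $Y$ such that
$$a_n=\chi_{B_n}a\chi_{B_n}\quad\mbox{and}\quad
a_n'=\chi_{B_n}a'\chi_{B_n}$$
are diagonal. These elements commute with each other and with every
$\chi_C$. Hence $\Phi(a_n)$ and $\Phi(a'_n)$ commute and, for almost
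every $O$, preserve each $V_{O,y}$. For $y\in B_n$, Lemma 3.3 gives
\begin{equation}
P_y\Phi(a)P_y=P_y\Phi(a_n),
\end{equation}
and similarly for $a'$.

It follows that for almost every $O$ and every $y$ the operators
$P_yd_0P_y$, $d_0\in D_0$, commute with each other. Suppose that
$V_{O,y}$ contains a two-dimensional subspace $V$. By Lemma 1.1,
every endomorphism of $V$ is the restriction of a linear combination
of these operators. Then all endomorphisms of $V$ commute, which is
false. $\blacksquare$

\textbf{Lemma 3.5.} \emph{After removing an invariant null set from
$X$, distinct classes $O$ and $O'$ have disjoint sets $\Sigma_O$ and
$\Sigma_{O'}$.}

Proof. We first show that, for each $a\in D'$, almost every $O$ and
all $y\in\Sigma_O$,
\begin{equation}
P_y\Phi(a)P_y\neq0\ \Longleftrightarrow\ a(y,y)\neq0.
\end{equation}
One implication is contained in (5). For the other, take $B_n$ and
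$a_n$ as in (6), and put
$$B=\{y\in B_n:a(y,y)\neq0\},\qquad b=a_n+\chi_{Y\setminus B}.$$
The element $b\in D'$ is diagonal and vanishes nowhere, so it has no
non-zero left annihilator. Apply Lemma 3.2 to $b$ and to $d=\pi(C)$
for each cylinder $C$. For almost every $O$ we find that $\Phi(b)$
annihilates no non-zero vector of the form $\eps_x\pi(C)$ with
$x\in O$.

By (3) and Lemma 3.4, each $V_{O,y}$ with $y\in\Sigma_O$ is spanned
by such a vector. So $P_y\Phi(b)\neq0$. If $y\in B$, then
$P_y\Phi(b)=P_y\Phi(a_n)=P_y\Phi(a)P_y$. This proves (7).

For $y\in\Sigma_O$ write $\eta P_y=\lambda(\eta)\xi$, where
$\xi=\sum_x\xi(x)\eps_x$ spans $V_{O,y}$ and $\lambda$ is a linear
functional on $E_O$ with $\lambda(\xi)=1$. The formula
$$m_{O,y}(A)=\lambda(\xi\chi_A)
=\sum_{x\in A\cap O}\xi(x)\lambda(\eps_x)$$
defines a finitely supported complex measure on $X$. It is
concentrated on $O$, has total mass one, and satisfies
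$P_y\chi_AP_y=m_{O,y}(A)P_y$.

For a cylinder $A\subseteq X$ put $a_A=\Phi^{-1}(e\chi_Ae)$. Remove
an invariant null set so that (7) holds for all these elements. Then
$$m_{O,y}(A)\neq0\ \Longleftrightarrow\ a_A(y,y)\neq0,$$
and the right hand side does not involve $O$.

Let $y\in\Sigma_O\cap\Sigma_{O'}$. Take a point $x$ in the support of
$m_{O,y}$ and a cylinder $A\ni x$ containing no other point of the
supports of $m_{O,y}$ and $m_{O',y}$. Then $m_{O,y}(A)\neq0$, and so
$m_{O',y}(A)\neq0$. Hence $x\in O'$ and $O=O'$. $\blacksquare$

\textbf{Proof of Theorem 3.1.} i) Replace $X$ by an invariant conull
Borel set on which Proposition 2.3 and Lemmas 3.4 and 3.5 hold. By
Lemma 3.5, for each $y$ the set $\{x:y\in F_x\}$ lies in one class
and is therefore countable. The Lusin--Novikov theorem shows that
$Y_0=\bigcup_O\Sigma_O$ is Borel and gives a Borel map $p:Y_0\to X$
with $y\in F_{p(y)}$. The set $Y_0$ is $\cS$-invariant, and it is
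conull by (4). So we may assume that $Y_0=Y$.

Let $\cT$ be the Borel equivalence relation on the disjoint union
$X\sqcup Y$ whose classes are the sets $O\sqcup\Sigma_O$. Its
restrictions to $X$ and $Y$ are $\cR$ and $\cS$. By (4) and Lemma
3.5, a $\cT$-invariant Borel set has null intersection with $X$ if
and only if it has null intersection with $Y$. Thus $\cT$ is
non-singular and ergodic for $\mu+\nu$.

The map $p$ is countable-to-one and has graph in $\cT$. It is
therefore injective on some non-null Borel set, where it defines an
orbit equivalence between restrictions of $\cS$ and $\cR$.

ii) Now $e=1$. The vectors $\xi_y=\eps_{p(y)}P_y$, $y\in\Sigma_O$,
form a basis of $E_O$. Define Borel matrices $w$ and $v$ with finite
rows by
$$\xi_y=\sum_{x\in O}w(y,x)\eps_x,\qquad
\eps_x=\sum_{y\in\Sigma_O}v(x,y)\xi_y.$$
Extended by zero, they belong to $Q(\cT)$, and
\begin{equation}
wv=\chi_Y,\qquad vw=\chi_X,\qquad w\pi(B)=\chi_Bw.
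\end{equation}

We claim that $X$ and $Y$ are equidecomposable in $\cT$. By the
comparison theorem it suffices to show that $m(X)=m(Y)$ whenever $m$
is a $\cT$-invariant $\sigma$-finite measure equivalent to $\mu+\nu$.
In this case the von Neumann algebra $M$ of $\cT$ has a faithful
normal semi-finite trace with $\tau(\chi_A)=m(A)$ \cite{FM}.

Let $g_1,g_2,\ldots$ enumerate a group generating $\cT$. Let $X_n$ be
the set of $x\in X$ such that $v(x,\cdot)$ is supported in
$\{g_1x,\ldots,g_nx\}$ and bounded by $n$ in absolute value. Let
$Y_n$ be the set of $y\in Y$ such that $w(y,\cdot)$ is supported in
$X_n\cap\{g_1y,\ldots,g_ny\}$ and bounded by $n$ in absolute value.
Then $Y_n\uparrow Y$.

The matrices $\chi_{Y_n}w$ and $\chi_{X_n}v$ are finite sums
$\sum_if_iu_{g_i}$ with bounded $f_i$, so they belong to $M$. By (8),
$$\chi_{Y_n}=(\chi_{Y_n}w)\,\chi_X\,(\chi_{X_n}v).$$
Hence the projection $\chi_{Y_n}$ is equivalent in $M$ to a
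subprojection of $\chi_X$, and $m(Y_n)\leq m(X)$. Thus
$m(Y)\leq m(X)$. Interchanging $v$ and $w$ gives the reverse
inequality, and the claim follows.

Let $\theta:X\to Y$ be a Borel bijection, up to null sets, with graph
in $\cT$. It is an orbit equivalence between $\cR$ and $\cS$. Put
$W(x,x')=w(\theta x,x')$. By (8), $W$ is invertible in $Q(\cR)$ with
$W^{-1}(x,x')=v(x,\theta x')$, and
$W\Phi(\chi_B)=\chi_{\theta^{-1}B}W$. $\blacksquare$

\textbf{Corollary 3.6.} \emph{Two relations $\cR$ and $\cS$ are orbit
equivalent if and only if the rings $Q(\cR)$ and $Q(\cS)$ are
isomorphic, and also if and only if the rings $\C\cR$ and $\C\cS$ are
isomorphic. If both relations preserve probability measures, then
they are stably orbit equivalent if and only if $Q(\cR)$ and $Q(\cS)$
are Morita equivalent.}

Proof. An orbit equivalence induces isomorphisms of these rings, and
Theorem 3.1 ii) gives the converse.

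If $Q(\cR)$ and $Q(\cS)$ are Morita equivalent, then
$Q(\cS)\cong eM_n(Q(\cR))e$ for some $n$ and some non-zero idempotent
$e$. We have $M_n(Q(\cR))=Q(\cR_n)$, where $\cR_n$ is the product of
$\cR$ with the transitive relation on $n$ points. Since $\cR_n$ is
stably orbit equivalent to $\cR$, Theorem 3.1 i) applies.

Conversely, let $A\subseteq X$ be non-null. In the measure preserving
case, finitely many images of $A$ under $[\cR]$ cover $X$ up to a
null set. So $\chi_A$ is a full idempotent, and $Q(\cR)$ is Morita
equivalent to $\chi_AQ(\cR)\chi_A=Q(\cR|_A)$. The same holds for
$\cS$. $\blacksquare$

An orbit equivalence between ergodic probability measure preserving
relations preserves the measures, and hence the $L^2$-Betti numbers
\cite{Gab}. This gives the following consequence.

\textbf{Corollary 3.7.} \emph{Let countable groups $\Gamma$ and
$\Lambda$ act essentially freely and ergodically on $(X,\mu)$ and
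$(Y,\nu)$, preserving the measures. If the algebraic crossed products
$L^\infty(X)\rtimes\Gamma$ and $L^\infty(Y)\rtimes\Lambda$, or their
rank completions, are isomorphic as rings, then the actions are orbit
equivalent. In particular, $\Gamma$ and $\Lambda$ have the same
$L^2$-Betti numbers.}

\textbf{Remark.} One may also complete a crossed product with respect
to the von Neumann rank, that is, the trace of the range projection
(see \cite{El}). This is a different metric, since a matrix of small
von Neumann rank can have all its rows non-zero. Theorem 3.1 makes no
assertion about that completion.

\begin{center}
\textbf{4. Automatic linearity of isomorphisms and additive
derivations}
\end{center}

In this section all relations preserve probability measures. A Borel
function $c$ on $\cR$ is a \emph{multiplicative cocycle} if it
vanishes nowhere and $c(x,x')c(x',x'')=c(x,x'')$ almost everywhere.
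\emph{Additive cocycles} are defined in the same way with sums in
place of products. An additive cocycle is a \emph{coboundary} if it
has the form $f(x)-f(x')$ with $f\in L^0(X)$.

\textbf{Theorem 4.1.} \emph{Let $\Phi:D'\to D$ be a ring isomorphism
between ample subrings of $Q(\cS)$ and $Q(\cR)$, where
$L^\infty(Y)\subseteq D'$. Then there exist an orbit equivalence
$\theta:X\to Y$, an invertible $W\in Q(\cR)$ and a multiplicative
cocycle $c$ such that
$$(W\Phi(a)W^{-1})(x,x')=c(x,x')\,\kappa(a(\theta x,\theta x')),
\qquad a\in D',$$
where $\kappa$ is either the identity of $\C$ or complex conjugation.
In particular, $\Phi$ is linear or conjugate linear.}

\textbf{Theorem 4.2.} \emph{Let $D\subseteq Q(\cR)$ be an ample
subring containing $L^\infty(X)$, and let $\delta:D\to Q(\cR)$ be an
additive derivation. Then there exist $w\in Q(\cR)$ and an additive
cocycle $c$ such that
$$\delta(a)(x,x')=(wa-aw)(x,x')+c(x,x')\,a(x,x'),\qquad a\in D.$$}

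Both theorems depend on the next lemma. Its proof glues a bounded
sequence with large images into a single element. This technique is
used for additive derivations in \cite[Lemma 3.2]{AK1}, and in dyadic
form in \cite{BKS,BHKS}. It is shown in \cite{BHKS} that the
approximate derivative has no extension to a translation invariant
derivation of $L^0(0,1)$.

\textbf{Lemma 4.3.} \emph{Let $\Gamma$ be a countable group
generating $\cR$. Let $T:L^\infty(X)\to L^0(X)$ be an additive map
such that
$$T(\chi_Af)=\chi_ATf,\qquad T(f\circ g)=(Tf)\circ g$$
for all Borel sets $A$ and all $g\in\Gamma$. Then there are constants
$\alpha,\beta\in\C$ such that $Tf=\alpha f+\beta\overline f$ for all
$f$.}

Proof. The first identity allows gluing. If $\{A_k\}$ is a partition
and the functions $f_k$ are uniformly bounded, then
$T(\sum_k\chi_{A_k}f_k)=\sum_k\chi_{A_k}Tf_k$. In particular, $T$
commutes with all elements of $[\cR]$.

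Suppose that $T$ does not map the unit ball into a bounded subset of
$L^\infty(X)$. Since $T$ is $\mathbb Q$-linear, for all $t>0$ and $N$
there is $f$ with $|f|\leq t$ and $|Tf|\geq N$ on a non-null set. The
$\Gamma$-translates of this set cover almost all of $X$, so by gluing
we can make $|Tf|\geq N$ almost everywhere. Gluing once more, over
level sets, we obtain the following statement.

\smallskip
$(*)$ For all $t>0$ and all non-negative $H\in L^0(X)$ there is $f$
with $|f|\leq t$ and $|Tf|\geq H$.
\smallskip

The relation $\cR$ contains an ergodic hyperfinite subrelation
\cite[9.3.2]{Zim}. By Dye's theorem \cite{Dye} this subrelation is
isomorphic to the tail relation on $\{0,1\}^{\N}$ with the
coin-tossing measure. So we may assume that $(X,\mu)$ is this space
and that the change $\sigma_n$ of the $n$-th coordinate belongs to
$[\cR]$ for every $n$. Note that $h\circ\sigma_n\to h$ in measure for
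every $h\in L^0(X)$.

We construct functions $f_n$ by induction. Let $G_n$ be the finite
group generated by $\sigma_1,\ldots,\sigma_{n-1}$, and put
$$h_n=T(f_1+\cdots+f_{n-1}),\qquad
H_n=1+\max_{g\in G_n}|h_n-h_n\circ\sigma_n|\circ g.$$
By $(*)$ choose $f'_n$ with $|f'_n|\leq2^{-n}$ and $|Tf'_n|\geq H_n$.
Put
$$f_n=\sum_{g\in G_n}(\chi_{\{x_1=\cdots=x_n=0\}}f'_n)\circ g.$$
Then $|f_n|\leq2^{-n}$, and $f_n$ is invariant under $G_n$. The
function $Tf_n$ vanishes on $\{x_n=1\}$, and $|Tf_n|\geq H_n$ on
$\{x_n=0\}$. Since $H_n\circ\sigma_n=H_n$, we get
$$|Tf_n-(Tf_n)\circ\sigma_n|\geq H_n.$$

Put $f=\sum_nf_n\in L^\infty(X)$. For $k>n$ we have
$f_k\circ\sigma_n=f_k$. Hence
$$f-f\circ\sigma_n=\sum_{k\leq n}(f_k-f_k\circ\sigma_n).$$
This is a finite sum, so applying $T$ gives
$$|Tf-(Tf)\circ\sigma_n|\geq H_n-|h_n-h_n\circ\sigma_n|\geq1$$
almost everywhere, for every $n$. This contradicts the convergence of
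$(Tf)\circ\sigma_n$ to $Tf$ in measure.

Thus $T$ maps $L^\infty(X)$ continuously into itself, and so it is
real linear. The functions $T(1)$ and $T(i)$ are $\Gamma$-invariant
and hence constant. The required formula follows for simple
functions, and then for all $f$ by continuity. $\blacksquare$

\textbf{Lemma 4.4.} \emph{Let $D$ be an ample subring containing
$L^\infty(X)$, with associated group $\Gamma$. Let $\Psi:D\to Q(\cR)$
be an additive map such that
$\Psi(\chi_Aa\chi_B)=\chi_A\Psi(a)\chi_B$ for all Borel sets $A,B$.
Then:}

a) \emph{$\Psi(L^\infty(X))\subseteq L^0(X)$;}

b) \emph{there is a Borel function $c$ on $\cR$ such that
$\Psi(u_g)=c_gu_g$ for all $g\in\Gamma$, where $c_g(x)=c(x,gx)$;}

c) \emph{$\Psi$ is determined by its values on the elements $fu_g$,
where $f\in L^\infty(X)$ and $g\in\Gamma$.}

Proof. Lemma 1.3 gives a), and also shows that $\Psi(u_g)=c_gu_g$ for
some $c_g\in L^0(X)$. If $A=\{x:gx=g'x\}$, then
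$\chi_Au_g=\chi_Au_{g'}$, and so $c_g=c_{g'}$ on $A$. This proves b).

Let $a\in D$ and $g\in\Gamma$. Lemma 1.2, applied to $au_g^{-1}$,
gives a partition $\{A_n\}$ with
$\chi_{A_n}a\chi_{gA_n}=f_nu_g$ and $f_n\in L^\infty(X)$. Hence
$\Psi(a)(x,gx)=\Psi(f_nu_g)(x,gx)$ for almost every $x\in A_n$. This
proves c). $\blacksquare$

\textbf{Proof of Theorem 4.1.} Take $\theta$ and $W$ from Theorem
3.1, and identify $\cS$ with $\cR$ by means of $\theta$. The ring
homomorphism $\Psi(a)=W\Phi(a)W^{-1}$ fixes every $\chi_B$, so Lemma
4.4 applies to it.

The elements $\Psi(u_g)=c_gu_g$ are invertible, and
$u_gu_h=u_{hg}$. Therefore $c$ is a multiplicative cocycle. Applying
$\Psi$ to $u_gf=(f\circ g)u_g$, we see that the restriction $T$ of
$\Psi$ to $L^\infty(X)$ satisfies the hypotheses of Lemma 4.3.

Since $T(1)=1$ and $T(i)^2=-1$, we obtain $Tf=\kappa\circ f$, where
$\kappa$ is the identity or complex conjugation. Thus the asserted
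formula holds for the elements $fu_g$. By Lemma 4.4 c) it holds on
all of $D'$. $\blacksquare$

\textbf{Proof of Theorem 4.2.} Let $B$ and $C$ be Borel sets. From
$\delta(\chi_B\chi_C)=\delta(\chi_C\chi_B)$ we obtain
\begin{equation}
\delta(\chi_B)(x,x')\,(\chi_C(x')-\chi_C(x))
=\delta(\chi_C)(x,x')\,(\chi_B(x')-\chi_B(x)).
\end{equation}
From $\chi_B^2=\chi_B$ we obtain $\delta(\chi_B)(x,x)=0$.

Enumerate the cylinders of $X$. Put $w(x,x)=0$. For $x\neq x'$ put
$w(x,x')=\delta(\chi_C)(x,x')$, where $C$ is the first cylinder which
contains $x'$ but not $x$. By (9), for every Borel set $B$ and almost
every $x$,
\begin{equation}
\delta(\chi_B)(x,x')=w(x,x')\,(\chi_B(x')-\chi_B(x))
\quad\mbox{for all }x'.
\end{equation}

We claim that the set $F_x=\{x':w(x,x')\neq0\}$ is finite for almost
every $x$. Otherwise Lemma 2.1 gives disjoint clopen sets $C_j$, all
of which meet $F_x$ for $x$ in a non-null set. Put
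$B=\bigcup_jC_{2j}$. For such $x$, both $B$ and its complement
contain infinitely many points of $F_x$. By (10), $\delta(\chi_B)$
has infinite rows on a non-null set, which is impossible. Hence
$w\in Q(\cR)$.

By (10), the additive derivation $\Psi(a)=\delta(a)-(wa-aw)$ vanishes
on every $\chi_B$. So Lemma 4.4 applies to $\Psi$. The Leibniz rule
for $u_gu_h=u_{hg}$ shows that $c$ is an additive cocycle. The
Leibniz rule for $u_gf=(f\circ g)u_g$ shows that the restriction $T$
of $\Psi$ to $L^\infty(X)$ satisfies the hypotheses of Lemma 4.3.

We have $T(1)=0$ and $2iT(i)=T(-1)=0$, and so $T=0$. Thus
$\Psi(fu_g)=fc_gu_g$. By Lemma 4.4 c), $\Psi$ is entrywise
multiplication by $c$. $\blacksquare$

All derivations of $S(M)$ are inner when $M$ is of type II$_1$
\cite{BKS}. For the subalgebra $Q(\cR)$, innerness depends on the
relation.

\textbf{Corollary 4.5.} \emph{The space of additive derivations of
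$Q(\cR)$ modulo inner derivations is isomorphic to the space
$H^1(\cR,\C)$ of additive cocycles modulo coboundaries. In
particular, if $\cR$ is generated by an ergodic probability measure
preserving action of a group with property} (T)\emph{, then every
additive derivation of $Q(\cR)$ is inner.}

Proof. Entrywise multiplication by an additive cocycle $c$ is a
derivation of $Q(\cR)$ which vanishes on the diagonal. If it is
implemented by $w\in Q(\cR)$, then $w$ is diagonal by Lemma 1.3, and
$c(x,x')=w(x)-w(x')$. Conversely, every coboundary gives an inner
derivation. The first assertion now follows from Theorem 4.2.

For an ergodic probability measure preserving action of a group with
property (T), every real valued cocycle is a coboundary
\cite[9.1.1]{Zim}. This gives the second assertion. $\blacksquare$

\end{document}
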